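\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\rr}{\mathfrak r}
\newcommand{\D}{\mathsf D}
\newcommand{\HH}{\mathsf H}
\newcommand{\op}{\mathsf{op}}
\newcommand{\lxr}{\longrightarrow}
\newcommand{\colim}{\varinjlim}
\newcommand{\Mod}{\mathsf{Mod}\text{-}}
\newcommand{\smod}{\mathsf{mod}\text{-}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\uHom}{\underline{\mathsf{Hom}}}
\DeclareMathOperator{\End}{\mathsf{End}}
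\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Prod}{\mathsf{Prod}}
\DeclareMathOperator{\GProj}{\mathsf{GProj}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\GInj}{\mathsf{GInj}}
\DeclareMathOperator{\Ginj}{\mathsf{Ginj}}
\DeclareMathOperator{\uGProj}{\underline{\mathsf{GProj}}}
\DeclareMathOperator{\uGproj}{\underline{\mathsf{Gproj}}}

\begin{document}

\title[Pure Quotients and Finite CM-Type]
{Pure Quotients and Algebras of Finite Cohen-Macaulay Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beligiannis proved that the Gorenstein-projective modules over an Artin
algebra are all direct sums of finitely generated modules precisely when
the algebra is virtually Gorenstein of finite Cohen-Macaulay type. We give
a short proof of his theorem, with all eight of its equivalent conditions.
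Finiteness comes from an indecomposable pure quotient of a direct product,
and virtual Gorensteinness enters through a single isomorphism of
$\Ext^2$-groups. The proof shows that one of the conditions can be
weakened: it suffices that the indecomposable Gorenstein-projective
modules be finitely generated. We also recover the companion theorem on
contravariantly finite resolving subcategories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By theorems of Auslander \cite{Aus} and Ringel-Tachikawa \cite{RT}, finite
representation type of an Artin algebra $\La$ can be recognized from its
large modules: it means that each $\La$-module is a direct sum of finitely
generated ones. Chen \cite{Chen} obtained the analogue for
Gorenstein-projective modules when $\La$ is Gorenstein. The general case
was settled by Beligiannis \cite[Theorem 4.10]{B2}. He showed that the
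Gorenstein-projective modules decompose in this way exactly when $\La$ is
virtually Gorenstein of finite Cohen-Macaulay type, and he gave six further
equivalent conditions.

The proof in \cite{B2} has three parts. The first is a finiteness criterion
for resolving subcategories \cite[Theorem 3.1]{B2}, which rests on
dualizing varieties, Auslander's theory of locally finite functor
categories and compactness of the Ziegler spectrum. The second is the
theorem of Beligiannis-Krause \cite[Theorem 5]{BK}, building on \cite{B1},
that $\La$ is virtually Gorenstein if and only if its Gorenstein-projective
modules are filtered colimits of finitely generated ones. That theorem is
proved using compact objects in the homotopy category of injective modules
and the results of Krause-Solberg \cite{KS} on cotorsion pairs. The third
part is the theory of purity in compactly generated triangulated
categories. Other approaches have appeared since. Psaroudakis-Rump
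\cite{PR} derive the decomposition theorem from a result on exact
categories, using Rump's finiteness criteria and $L$-functors.
Fazelpour and Nasr-Isfahani \cite{FN} treat covariantly finite
subcategories by means of functor rings and functor categories.

The purpose of this note is to prove the whole theorem without any of these
tools. We use standard facts on purity, the existence of almost split maps
in $\smod\La$, and those basic properties of Gorenstein-projective and
Gorenstein-injective modules which hold over every Artin algebra. All of
them are stated in section 2.

In section 3 we characterize the definable subcategories in which every
module is a direct sum of finitely generated modules; see Theorem
\ref{thm:def}. The main point is the following. If $X_0,X_1,\dots$ are
pairwise non-isomorphic finitely generated indecomposable modules, then
$\prod X_n/\bigoplus X_n$ has an indecomposable pure quotient by Zorn's
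Lemma, and this quotient cannot be finitely generated. For the subcategories
$\colim\X$ with $\X$ covariantly finite, much of Theorem \ref{thm:def} is
contained in \cite[Theorem C]{FN}, and the route through the Ziegler
spectrum is explained for $\Mod\La$ in \cite[5.3.4]{Prest}. The ideas in
our three lemmas are classical. Lemma \ref{lem:zorn} is Birkhoff's argument
for subdirect decompositions \cite{Bir}, applied to pure submodules, and is
close to the maximality argument by which Auslander constructs large
indecomposables \cite{Aus}. Lemma \ref{lem:prod} is the usual argument
showing that almost split maps isolate finitely generated modules. Lemma
\ref{lem:tel} uses the telescope of Bass \cite{Bass}. As a by-product we
obtain \cite[Theorem 3.1]{B2}; see Corollary \ref{cor:res}.

In section 4 we prove the main result, Theorem \ref{thm:main}. The
implication of the Beligiannis-Krause theorem which we need is proved
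directly in Proposition \ref{prop:colim}. The principle behind it, that
closure under direct sums forces approximations to be small, comes from
\cite{B1,BK}; here it is reduced to reading off one term of a minimal
resolution. The central equivalence (i) $\Leftrightarrow$ (iv) of Theorem
\ref{thm:main} requires only Lemmas \ref{lem:zorn} and \ref{lem:prod} and
Propositions \ref{prop:colim} and \ref{prop:add}.

\section{Preliminaries}

Throughout, $\La$ is an Artin algebra with radical $\rr$ and duality $\D$.
We write $\Mod\La$ for the category of right $\La$-modules and $\smod\La$
for the finitely generated ones.

\subsection{Purity and Definable Subcategories}
A short exact sequence is \textbf{pure} if it stays exact under
$\Hom_\La(M,-)$ for all $M\in\smod\La$, or equivalently under
$-\otimes_\La M$ for all $M\in\smod\La^{\op}$. A subcategory of $\Mod\La$
is \textbf{definable} if it is closed under products, filtered colimits and
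pure submodules. For $\X\subseteq\smod\La$, we write $\colim\X$ for the
class of filtered colimits of modules in $\X$. The following facts can be
found in \cite{Prest}, \cite{Len} and \cite[Section 4]{CB}.

\begin{itemize}
\item[(P1)] A filtered colimit of pure exact sequences is pure. In
particular the embedding $\bigoplus A_i\to\prod A_i$ is pure. So is the
embedding $A\to\D\D A$. A pure exact sequence splits if its last term is a
summand of a direct sum of finitely generated modules, or if its first term
is a summand of a product of finitely generated modules.

\item[(P2)] A definable subcategory is closed under direct sums and pure
quotients. A module $A$ lies in $\colim\X$ if and only if each map from a
finitely generated module to $A$ factors through a module in $\X$. If $\X$
is covariantly finite in $\smod\La$, then $\colim\X$ is definable.

\item[(P3)] Let $T\in\smod\La$. Then $\colim\add T=\Add T=\Prod T$. This
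subcategory is definable, and its objects are the direct sums of copies of
indecomposable summands of $T$.
\end{itemize}

We recall the reason for (P3). The functor $\Hom_\La(T,-)$ identifies
$\colim\add T$ with the flat modules over the Artin algebra $\End_\La(T)$,
and these are direct sums of indecomposable projectives. Since $\add T$ is
covariantly finite, $\Add T$ is definable by (P2). Thus it contains $T^I$
and $T^I/T^{(I)}$, and so $T^{(I)}$ is a summand of $T^I$ by (P1).

An indecomposable $Y\in\smod\La$ has a local endomorphism ring with
nilpotent radical. It also admits a \textbf{left almost split map}: a map
$Y\to E$ in $\smod\La$ which is not a split monomorphism, and through which
every map $Y\to Y'$ in $\smod\La$ that is not a split monomorphism factors
\cite[V.1]{ARS}.

\subsection{Telescopes}
Given maps $f_n\colon X_n\to X_{n+1}$ for $n\geq0$, put
$M=\bigoplus_nX_n$ and $L=\colim X_n$. The \textbf{telescope} of this
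sequence is the pure exact sequence
\begin{equation}\label{eq:tel}
0\lxr M\stackrel{d}{\lxr}M\lxr L\lxr0,\qquad
d(x)=x-f_n(x)\quad\text{for }x\in X_n.
\end{equation}
If $F$ is a functor to abelian groups which preserves direct sums, then
$F(d)$ is injective, because it leaves the first non-zero component of an
element of $\bigoplus F(X_n)$ unchanged.

\subsection{Gorenstein-Projective and Gorenstein-Injective Modules}
An acyclic complex of projective modules is \textbf{totally acyclic} if it
stays acyclic under $\Hom_\La(-,P)$ for every projective $P$. The cycles of
such complexes are the \textbf{Gorenstein-projective} modules. They form
the subcategory $\GProj\La$, and $\Gproj\La=\GProj\La\cap\smod\La$. The
subcategories $\GInj\La$ and $\Ginj\La$ of Gorenstein-injective modules are
defined dually. The following facts hold for every Artin algebra; see
\cite{BR}, \cite[Section 3]{B1}, \cite[Section 2]{BK} and
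\cite[Chapter 2]{Chen2}.

\begin{itemize}
\item[(G1)] $\GProj\La$ is definable, and is closed under extensions and
kernels of epimorphisms. Each module in $\Gproj\La$ is a cycle of a totally
acyclic complex of finitely generated projectives. Both $\GProj\La$ and
$\Gproj\La$ are Frobenius exact categories, in which the
projective-injective objects are the projective modules they contain.
Dually, $\GInj\La$ and $\Ginj\La$ are Frobenius with respect to the
injective modules.

\item[(G2)] The functors $\nu=-\otimes_\La\D\La$ and
$\nu^-=\Hom_\La(\D\La,-)$ give inverse equivalences
$\GProj\La\approx\GInj\La$ and $\Gproj\La\approx\Ginj\La$. For a totally
acyclic complex $P^\bullet$ of projectives, $\nu P^\bullet$ is acyclic and
its cycles are the images under $\nu$ of those of $P^\bullet$. The functor
$\D$ sends $\GProj\La^{\op}$ into $\GInj\La$.

\item[(G3)] Each module $N$ fits into exact sequences
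\[
0\lxr Y\lxr X\lxr N\lxr0\qquad\text{and}\qquad 0\lxr N\lxr J\lxr V\lxr0
\]
with $X\in\GProj\La$, $Y\in(\GProj\La)^\bot$, $J\in\GInj\La$ and
$V\in{}^\bot(\GInj\La)$.
\end{itemize}

By (G1), the stable category $\uGProj\La$ modulo projectives is
triangulated, with triangulated subcategory $\uGproj\La$. We write $\uHom$
for its morphism groups and $\Sigma$ for its suspension. An exact sequence
$0\to A\to B\to C\to0$ in $\GProj\La$ yields a triangle, and the sequence
splits if and only if its connecting map $C\to\Sigma A$ is zero. Direct
sums in $\uGProj\La$ are those of modules. An object $C$ is
\textbf{compact} if $\uHom(C,-)$ preserves them; finitely generated modules
are compact. A map is \textbf{phantom} if $\uHom(C,-)$ annihilates it for
every compact $C$, and $\uGProj\La$ is \textbf{phantomless} if all phantom
maps are zero.

\medskip
\noindent\textbf{Conventions and Notations.}
Subcategories are full and closed under finite direct sums and summands.
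The classes $\add T$, $\Add T$ and $\Prod T$ consist of the summands of
finite direct sums, direct sums and products of copies of $T$,
respectively. Orthogonals $\C^\bot$ and ${}^\bot\C$ are taken in $\Mod\La$
with respect to $\Ext^n_\La$ for all $n\geq1$. A subcategory of $\smod\La$
is of \textbf{finite representation type} if it equals $\add T$ for some
module $T$. For a skeletally small additive category $\C$, the category of
contravariant additive functors to abelian groups is $\Mod\C$. It is
\textbf{Frobenius} if its projective and injective objects coincide, and
\textbf{locally finite} if its finitely presented objects have finite
length. Maps are composed from right to left.

\section{Definable Subcategories of Finite Representation Type}

This section is devoted to the following theorem, which involves no
homological hypothesis.

\begin{thm}\label{thm:def}
Let $\A$ be a definable subcategory of $\Mod\La$ and put
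$\X=\A\cap\smod\La$. The following are equivalent.
\begin{itemize}
\item[(a)] $\A=\colim\X$, and $\X$ is of finite representation type.
\item[(b)] Each module in $\A$ is a direct sum of finitely generated
modules.
\item[(c)] Each indecomposable module in $\A$ is finitely generated.
\item[(d)] $\A=\colim\X$, and each module in $\A$ is a direct sum of
indecomposable modules.
\item[(e)] $\A=\colim\X$, and the telescope of each sequence of maps in
$\X$ splits.
\end{itemize}
In this case $\A=\Add T$ for a finitely generated module $T$.
\end{thm}

We prepare the proof with three lemmas. The first two suffice for the
equivalence of (a), (b) and (c).

\begin{lem}\label{lem:zorn}
Every module $A$ is a pure submodule of a product of indecomposable pure
quotients of $A$.
\end{lem}

\begin{proof}
Let $M\in\smod\La^{\op}$ and $0\neq z\in A\otimes_\La M$. Consider the pure
submodules $B\subseteq A$ such that $z$ has non-zero image in
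$(A/B)\otimes_\La M$. The zero submodule is one of them. The union of a
chain of them is another, by (P1) and because tensor products commute with
filtered colimits. Hence there is a maximal one, say $B$, and $A/B\neq0$.

Suppose that $A/B=B_1/B\oplus B_2/B$ with both summands non-zero. Each map
$A\to A/B\to A/B_i$ is a pure epimorphism, so by maximality $z$ vanishes in
$(A/B_i)\otimes_\La M$. As $A/B\cong A/B_1\oplus A/B_2$, it vanishes in
$(A/B)\otimes_\La M$, a contradiction. Thus $A/B$ is indecomposable.

Choose such a quotient for every pair $(M,z)$, with $M$ running through a
skeleton of $\smod\La^{\op}$. By construction, the map from $A$ to their
product is injective after tensoring with any $M$.
\end{proof}

\begin{lem}\label{lem:prod}
Let $X_0,X_1,\dots$ be pairwise non-isomorphic indecomposable modules in
$\smod\La$. Then $Q=\prod_nX_n/\bigoplus_nX_n$ has no non-zero finitely
generated summand.
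\end{lem}

\begin{proof}
Otherwise there is a split monomorphism $s\colon Y\to Q$ with
$Y\in\smod\La$ indecomposable. Choose $m$ such that $Y\not\cong X_n$ for
all $n\geq m$. The projection $\prod_{n\geq m}X_n\to Q$ is a pure
epimorphism, so $s$ lifts to a map $t\colon Y\to\prod_{n\geq m}X_n$, which
is again a split monomorphism. No component $Y\to X_n$ of $t$ is a split
monomorphism. Hence all the components, and therefore $t$ itself, factor
through a left almost split map $Y\to E$. This makes $Y\to E$ a split
monomorphism, which is absurd.
\end{proof}

\begin{lem}\label{lem:tel}
Let $\X\subseteq\smod\La$, and suppose that $\colim\X$ contains an
indecomposable module $U$ which is not finitely generated. Then there is a
sequence $X_0\to X_1\to\cdots$ of pairwise non-isomorphic indecomposable
modules in $\X$ whose telescope does not split.
\end{lem}

\begin{proof}
Write $U=\colim U_j$ with $U_j\in\X$. Since $U\neq0$, there are an
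indecomposable $X_0\in\X$, an element $x_0\in X_0$ and a map
$g_0\colon X_0\to U$ with $g_0(x_0)\neq0$. Suppose that such a triple
$(X_n,x_n,g_n)$ is given. The map $g_n$ lifts to some $U_i$, so it is the
colimit of maps $X_n\to U_j$, $j\geq i$. If all of these were split
monomorphisms, then $g_n$ would be pure, hence split by (P1), and we would
have $U\cong X_n$. So one of the maps $X_n\to U_j$ is not a split
monomorphism. Decompose this $U_j$ into indecomposables. For at least one
summand $X_{n+1}$, the composite of the resulting components
\[
X_n\xrightarrow{\ f_n\ }X_{n+1}\xrightarrow{\ g_{n+1}\ }U
\]
does not annihilate $x_n$. Put $x_{n+1}=f_n(x_n)$ and continue.

We obtain non-isomorphisms $f_n$ between indecomposables, and elements
$x_n\neq0$ with $f_n(x_n)=x_{n+1}$. Composites of the $f_n$ are non-zero
non-isomorphisms. As each $\End_\La(X_n)$ has nilpotent radical, no
isomorphism class occurs infinitely often. Passing to a subsequence, we may
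assume that the $X_n$ are pairwise non-isomorphic.

Suppose that the map $d$ in \eqref{eq:tel} has a left inverse $r$. Then
$x_n=r(x_n)-r(x_{n+1})$ for all $n$, and hence
\[
r(x_0)=x_0+\cdots+x_n+rf_n(x_n).
\]
Let $\pi_n\colon M\to X_n$ be the projection, and choose $n$ with
$\pi_nr(x_0)=0$. Then $(1+\pi_nrf_n)(x_n)=0$. The endomorphism $\pi_nrf_n$
of $X_n$ factors through $f_n$, so it lies in the radical. It follows that
$x_n=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
If (a) holds and $\X=\add T$, then $\A=\Add T$ by (P3). This gives (b) and
(d), and also (e) by (P1). Clearly (b) implies (c).

(c) $\Rightarrow$ (a) Suppose that $\X$ contains infinitely many pairwise
non-isomorphic indecomposables. The module $Q$ of Lemma \ref{lem:prod} is
then a non-zero module in $\A$, by (P2). By Lemma \ref{lem:zorn} it has an
indecomposable pure quotient. This quotient lies in $\A$, so it is finitely
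generated, and by (P1) it is a summand of $Q$. This contradicts Lemma
\ref{lem:prod}. Hence $\X=\add T$ for some $T$. By Lemma \ref{lem:zorn}
again, each module in $\A$ is a pure submodule of a product of modules in
$\add T$. By (P3) it lies in $\colim\X$.

(e) $\Rightarrow$ (c) This is Lemma \ref{lem:tel}.

(d) $\Rightarrow$ (c) If (c) fails, take a sequence $(X_n)$ as in Lemma
\ref{lem:tel}, and write $\prod_nX_n=\bigoplus_jZ_j$ with $Z_j$
indecomposable. Each $X_n$ is a finitely generated summand of this direct
sum and has a local endomorphism ring, so it is isomorphic to some
$Z_{j(n)}$. The indices $j(n)$ are distinct. Therefore $\bigoplus_nX_n$ is
isomorphic to a summand of $\prod_nX_n$. By (P1) the telescope splits, a
contradiction.
\end{proof}

The finiteness criterion \cite[Theorem 3.1]{B2} follows quickly; it is not
needed in section 4. Recall that a subcategory of $\smod\La$ is
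\textbf{resolving} if it contains $\La$ and is closed under extensions and
kernels of epimorphisms. As in \cite{B2}, we use that a contravariantly
finite resolving subcategory is covariantly finite
\cite[Corollary 2.6]{KS}.

\begin{cor}\label{cor:res}
Let $\X\subseteq\smod\La$ be contravariantly finite and resolving, let
$X_{\La/\rr}\to\La/\rr$ be a right $\X$-approximation, and put
$\A=\colim\X$. The following are equivalent.
\begin{enumerate}
\item $\X$ is of finite representation type.
\item Each module in $\A$ is a direct sum of finitely generated modules.
\item $\Mod\X$ is locally finite.
\item $\Hom_\La(-,X_{\La/\rr})$ has finite length in $\Mod\X$.
\item Each indecomposable module in $\A$ is finitely generated.
\item Each module in $\A$ is a direct sum of indecomposable modules.
\item $\A$ is equivalent to the projective modules over some Artin algebra.
\item $\X$ is equivalent to the finitely generated projective modules over
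some Artin algebra.
\end{enumerate}
\end{cor}

\begin{proof}
By (P2), $\A$ is definable and $\A\cap\smod\La=\X$. So (i), (ii), (v) and
(vi) are equivalent by Theorem \ref{thm:def}. If $\X=\add T$, then
$\Mod\X\approx\Mod\End_\La(T)$, and (iii), (vii) and (viii) follow, using
(P3). The implications (vii) $\Rightarrow$ (vi), (viii) $\Rightarrow$ (i)
and (iii) $\Rightarrow$ (iv) are immediate. For (iv) $\Rightarrow$ (i) we
count supports, as in \cite{B2}. Every indecomposable in $\X$ has a
non-zero map to $\La/\rr$, hence to $X_{\La/\rr}$, whereas a simple functor
is non-zero on only one isomorphism class of indecomposables.
\end{proof}

\section{Artin Algebras of Finite CM-Type}

We now apply Theorem \ref{thm:def} to the definable subcategory
$\GProj\La$.

\subsection{Virtually Gorenstein Algebras}

\begin{defn}[\cite{BR,B2}]
The algebra $\La$ is \textbf{virtually Gorenstein} if
$(\GProj\La)^\bot={}^\bot(\GInj\La)$. It is of \textbf{finite CM-type} if
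$\Gproj\La$ is of finite representation type.
\end{defn}

The next two propositions connect the first of these notions with
section 3.

\begin{prop}\label{prop:colim}
If $\La$ is virtually Gorenstein, then $\GProj\La=\colim\Gproj\La$.
\end{prop}

\begin{proof}
Put $\W=(\GProj\La)^\bot={}^\bot(\GInj\La)$ and $S=\La/\rr$. By (G3) we may
fix an exact sequence $0\to Y\to X\to S\to0$ with $X\in\GProj\La$ and
$Y\in\W$. Moreover, each module $N$ fits into an exact sequence
\begin{equation}\label{eq:app}
0\lxr N\lxr J\lxr V\lxr0,\qquad J\in\GInj\La,\quad V\in\W.
\end{equation}
For any such sequence we have $\Ext^n_\La(X,V)=0=\Ext^n_\La(Y,J)$ for
$n\geq1$. This gives isomorphisms
\begin{equation}\label{eq:bal}
\Ext^2_\La(X,N)\stackrel{\cong}{\lxr}\Ext^2_\La(X,J)
\stackrel{\cong}{\longleftarrow}\Ext^2_\La(S,J),
\end{equation}
which are natural with respect to morphisms of sequences \eqref{eq:app}. We
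use them twice.

\emph{Step 1. The term $P_2$ of a minimal projective resolution $P_\bullet$
of $X$ is finitely generated.}
The class $\W$ is closed under direct sums, being a left orthogonal. So is
$\GInj\La$, by (G2). Hence the direct sum of countably many copies of a
sequence \eqref{eq:app} for $S$ is a sequence \eqref{eq:app} for
$S^{(\N)}$. Since $\Ext^2_\La(S,-)$ preserves direct sums, \eqref{eq:bal}
shows that the canonical map
\[
\Ext^2_\La(X,S)^{(\N)}\lxr\Ext^2_\La(X,S^{(\N)})
\]
is bijective. By minimality, $\Ext^2_\La(X,-)=\Hom_\La(P_2,-)$ on
semisimple modules. Thus every map $P_2\to S^{(\N)}$ has only finitely many
non-zero components. As $S$ contains every simple module, the semisimple
module $P_2/P_2\rr$ must have finite length. Since $\rr$ is nilpotent,
$P_2$ is finitely generated.

\emph{Step 2. If $N$ is finitely generated, then the module $J$ in
\eqref{eq:app} is a summand of $J'\oplus I$, with $J'\in\Ginj\La$ and $I$
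injective.}
Let $I^\bullet$ be a minimal injective resolution of $J$. Then
\[
\Hom_\La(S,I^2)=\Ext^2_\La(S,J)\cong\Ext^2_\La(X,N).
\]
The last group is a subquotient of $\Hom_\La(P_2,N)$, so by Step 1 it has
finite length over the centre of $\La$. Hence $I^2$ has a finitely
generated socle, and is itself finitely generated. Its submodule, the
second cosyzygy of $J$, therefore lies in $\Ginj\La$. By (G1), the cosyzygy
functor is an autoequivalence of $\GInj\La$ modulo injectives, and it
restricts to an autoequivalence of $\Ginj\La$ modulo injectives. So $J$ is
isomorphic modulo injectives to some $J'\in\Ginj\La$, which proves the
claim.

Now let $N\to E$ be a map with $N$ finitely generated and $E\in\GInj\La$.
It extends to $J$, because $\Ext^1_\La(V,E)=0$, and so it factors through
$J'\oplus I$. Since $I$ is a direct sum of finitely generated injectives,
it factors through a module in $\Ginj\La$. By (P2) we have
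$E\in\colim\Ginj\La$. The functor $\nu^-$ preserves filtered colimits, so
(G2) gives $\GProj\La\subseteq\colim\Gproj\La$. The reverse inclusion holds
by (G1).
\end{proof}

\begin{prop}\label{prop:add}
Suppose that $\GProj\La=\Add T$ with $T$ finitely generated. Then $\La$ is
virtually Gorenstein, and $\GProj\La^{\op}\subseteq\Add\D\nu T$.
\end{prop}

\begin{proof}
By (G2) and (P3) we have $\GInj\La=\Add\nu T=\Prod\nu T$. Therefore
\[
(\GProj\La)^\bot=T^\bot=(\Gproj\La)^\bot\qquad\text{and}\qquad
{}^\bot(\GInj\La)={}^\bot(\nu T)={}^\bot(\Ginj\La).
\]
Let $P^\bullet$ run through the totally acyclic complexes of finitely
generated projectives. A module $A$ lies in $(\Gproj\La)^\bot$ if and only
if all the complexes $\Hom_\La(P^\bullet,A)$ are acyclic. It lies in
${}^\bot(\Ginj\La)$ if and only if all the complexes
$\Hom_\La(A,\nu P^\bullet)$ are acyclic. These conditions agree, because
\[
\Hom_\La(A,\nu P^\bullet)\cong
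\D\bigl(A\otimes_\La\Hom_\La(P^\bullet,\La)\bigr)\cong
\D\Hom_\La(P^\bullet,A).
\]
So $\La$ is virtually Gorenstein.

If $G\in\GProj\La^{\op}$, then $\D G\in\Add\nu T$ by (G2). Hence
$\D\D G\in\Prod\D\nu T$. As $G$ is a pure submodule of $\D\D G$, (P3) gives
$G\in\Add\D\nu T$.
\end{proof}

\subsection{The Decomposition Theorem}
The equivalence of the eight conditions below is \cite[Theorem 4.10]{B2},
with the same numbering. The final assertion sharpens it.

\begin{thm}\label{thm:main}
The following are equivalent for an Artin algebra $\La$.
\begin{enumerate}
\item Each module in $\GProj\La$ is a direct sum of finitely generated
modules.
\item $\La$ is virtually Gorenstein, and each module in $\GProj\La$ is a
direct sum of indecomposable modules.
\item $\La$ is virtually Gorenstein, and each indecomposable module in
$\GProj\La$ is finitely generated.
\item $\La$ is virtually Gorenstein and of finite CM-type.
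\item $\La$ is virtually Gorenstein, and $\uGProj\La$ is phantomless.
\item $\La$ is virtually Gorenstein, and $\Mod\uGproj\La$ is Frobenius.
\item For a map $f\colon A\to B$ in $\GProj\La$ to factor through a
projective module, it is necessary and sufficient that $f\alpha$ do so for
every $\alpha\colon X\to A$ with $X\in\Gproj\La$.
\item The algebra $\La^{\op}$ satisfies one, equivalently all, of the
preceding conditions.
\end{enumerate}
Moreover, the hypothesis that $\La$ is virtually Gorenstein can be omitted
from \textup{(iii)}.
\end{thm}

\begin{proof}
The letters (a)--(e) refer to Theorem \ref{thm:def} with $\A=\GProj\La$.
Condition (i) is (b), and condition (iii) without virtual Gorensteinness is
(c). If (a)--(e) hold, then $\La$ is virtually Gorenstein by Proposition
\ref{prop:add}, so (i)--(iv) hold. Conversely, by Proposition
\ref{prop:colim}, (ii) implies (d) and (iv) implies (a). This proves the
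equivalence of (i)--(iv) and the final assertion. By Proposition
\ref{prop:add} and (P3), condition (i) passes from $\La$ to $\La^{\op}$,
and by symmetry it passes back. Thus (viii) will follow once (v), (vi) and
(vii) have been treated.

(i) $\Rightarrow$ (vii), (v) Necessity in (vii) is trivial. For
sufficiency, write $A=\bigoplus A_j$ with $A_j\in\Gproj\La$. If the
restriction of $f$ to each $A_j$ factors through a projective module, then
$f$ factors through the direct sum of these projectives. This proves (vii).
Since the modules in $\Gproj\La$ are compact, (v) follows.

(i) $\Rightarrow$ (vi) Let $\Gproj\La=\add T$. Then
$\Mod\uGproj\La\approx\Mod\Delta$, where $\Delta$ is the Artin algebra
$\uHom(T,T)$. It suffices to show that $\Delta$ is self-injective, which is
Freyd's observation \cite{Fr}. Any right ideal $\mathfrak a$ of $\Delta$ is
the image of $\uHom(T,u)$ for some $u\colon T^n\to T$. Choose a triangle
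$K\xrightarrow{w}T^n\xrightarrow{u}T\to\Sigma K$ in $\uGproj\La$. A
homomorphism $\mathfrak a\to\Delta$ corresponds to a map
$v\colon T^n\to T$, and $vw=0$ because $K\in\add T$. So $v$ factors through
$u$, which means that the homomorphism extends to $\Delta$. Now Baer's
criterion applies.

(vii) $\Rightarrow$ (i) Let $G\in\GProj\La$, and let $F$ be the direct sum
of the sources of all maps $X\to G$, with $X$ in a skeleton of $\Gproj\La$.
The canonical map $F\to G$ is surjective, and its kernel $K$ is
Gorenstein-projective. Every map $X\to G$ lifts to $F$, so its composite
with the connecting map $G\to\Sigma K$ is zero in $\uGProj\La$. By (vii)
the connecting map is zero, and $G$ is a summand of $F$. In view of (P1)
and (P2), this gives (e).

(v) or (vi) $\Rightarrow$ (i) By Proposition \ref{prop:colim}, condition
(e) holds as soon as every telescope \eqref{eq:tel} with $X_n\in\Gproj\La$
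splits. Such a telescope lies in $\GProj\La$, so it gives a triangle
\[
M\stackrel{d}{\lxr}M\lxr L\stackrel{\delta}{\lxr}\Sigma M,
\qquad(\Sigma d)\delta=0.
\]
We have to show that $\delta=0$.

Assume (v). For compact $C$ the functor $\uHom(C,\Sigma-)$ preserves direct
sums, so $\uHom(C,\Sigma d)$ is injective. Hence $\delta$ is phantom, and
$\delta=0$.

Assume (vi), and put $\HH(A)=\uHom(-,A)|_{\uGproj\La}$. The functor
$\HH(M)=\bigoplus\HH(X_n)$ is projective, hence injective, and $\HH(d)$ is
a monomorphism. So $\HH(d)$ has a left inverse. By Yoneda's Lemma, applied
to each $X_n$, the functor $\HH$ induces a bijection from $\uHom(M,M)$ to
the endomorphisms of $\HH(M)$. Thus $d$ has a left inverse in $\uGProj\La$,
and again $\delta=0$.
\end{proof}

\end{document}
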